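\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\Sh}{\mathcal S}
\DeclareMathOperator{\Shi}{Shi}
\DeclareMathOperator{\hgt}{ht}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\title{Ideal-Shi arrangements are divisionally free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every ideal-Shi arrangement, of either sign and for every root system, is divisionally free. This settles the conjecture with which Abe concluded his paper on the division theorem. The flags are found by moving a point until a new root takes the value one on it. The same argument shows, with no classification and no computer, that arrangements of ideal type and all restrictions of Weyl arrangements are inductively free. For the negative sign we also need a duality between two families of sections of Catalan arrangements, and a table for the exceptional types.
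\end{abstract}

\section{Main results}

Let $V$ be a Euclidean space of dimension $\ell$. Let $\Phi\subset V^*$ be an irreducible crystallographic root system with Weyl group $W$, Coxeter number $h$ and positive system $\Phi^+$. We write $\{\alpha=j\}$ for the affine hyperplane on which $\alpha$ equals $j$. For an \textbf{ideal} $I$, that is, a lower set of the root poset $\Phi^+$, and an integer $k\ge1$, put
\begin{align*}
\A_I&:=\{\{\alpha=0\}\mid\alpha\in I\},\\
\Shi^k&:=\{\{\alpha=j\}\mid\alpha\in\Phi^+,\ -k<j\le k\},\\
\Shi^k_{+I}&:=\Shi^k\cup\{\{\alpha=-k\}\mid\alpha\in I\},\\
\Shi^k_{-I}&:=\Shi^k\setminus\{\{\alpha=k\}\mid\alpha\in I\}.
\end{align*}
The last two are the \textbf{ideal-Shi arrangements}. For $I=\Phi^+$ they are extended Catalan arrangements. The arrangements $\A_I$ are free by \cite{ABCHT}, and the cones over $\Shi^k_{\pm I}$ are free by \cite{AT}. Let $\exp(I)$ be the multiset of exponents of $\A_I$.

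For an arrangement $\A$ and an affine subspace $X$, let $\A^X$ be the set of hyperplanes of $X$ of the form $H\cap X$ with $H\in\A$. An affine arrangement $\A$ in a space $X_0$ of dimension $d$ is \textbf{divisionally free} if it has flats $X_0\supset X_1\supset\dots\supset X_{d-1}$, with $\dim X_i=d-i$, such that $\chi(\A^{X_{i+1}};t)$ divides $\chi(\A^{X_i};t)$ for each $i$. Its cone is then divisionally free in the sense of Abe \cite{A}. By Abe's division theorem, the cone is free, and so is every arrangement with the same lattice over any field.

Abe found such flags for $\Shi^k$ and for some arrangements close to it. He conjectured that they exist for all $\A_I$ and all $\Shi^k_{\pm I}$ (\cite[Conjecture 6.6]{A}; our numbering follows the arXiv version). We prove this.

\begin{theorem}\label{main}
For every $\Phi$, every ideal $I$ and every $k\ge1$, the arrangements $\A_I$, $\Shi^k_{+I}$ and $\Shi^k_{-I}$ are divisionally free.
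\end{theorem}

The statement for $\A_I$ was known. Cuntz, R\"ohrle and Schauenburg \cite{CRS} proved that $\A_I$ is inductively free, and Barakat and Cuntz \cite{BC} proved the same for restrictions of Weyl arrangements. Both proofs use the classification and a computer. Our method gives both results by one uniform induction.

\begin{theorem}\label{IF}
Let $J$ be a set of maximal elements of an ideal $I$, and let $X=\bigcap_{\beta\in J}\ker\beta$. Then $\A_I^X$ is inductively free. Its exponents are obtained from $\exp(I)$ by deleting the heights of the roots in $J$. Up to the action of $W$, every restriction of the Weyl arrangement is of this form.
\end{theorem}

\begin{example}
Let $\Phi$ have type $A$. The arrangements $\A_I$ come from unit interval graphs, and this class is not closed under contracting an edge. Those in Theorem \ref{IF} come from interval graphs with integer lengths. Pull the intervals apart until two of them just touch. Deleting that edge separates them, and contracting it joins them into one longer interval. Our induction is this picture for an arbitrary root system.
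\end{example}

The same induction proves Theorem \ref{main} for $\Shi^k_{+I}$. For $\Shi^k_{-I}$ it stops at certain sections of a Catalan arrangement, which we call cores. To continue we use a duality. Call a subset of $\Phi$ a \textbf{partial base} if it lies in some simple system. For $\kappa\ge0$ put
\[
\C^\kappa:=\{\{\alpha=j\}\mid\alpha\in\Phi,\ |j|\le\kappa\}.
\]
For a partial base $J\sqcup K$, let $\C^\kappa(J,K)$ be the restriction of $\C^\kappa$ to the subspace on which the roots of $J$ equal $\kappa+1$ and those of $K$ equal $\kappa$.

\begin{theorem}\label{dual}
Let $d=\ell-|J|-|K|\ge1$. Then
\[
\chi(\C^\kappa(J,K);t)=(-1)^d\chi(\C^0(K,J);(\kappa+1)h-t).
\]
\end{theorem}

This reduces the cores, for all $k$ at once, to a count of roots. We carry out the count except for two cores in type $E_8$, and we show that a flag can always avoid those two.

Let us describe the related work. Restricting to several removable hyperplanes at once goes back to \cite[Theorem 6.2]{A}. In \cite{A2}, Abe showed by a different route that the freeness of $\Shi^k_{-I}$ depends only on its lattice. Flags with prescribed exponents are studied in \cite{MRT}. Our proof of Theorem \ref{dual} follows the alcove counting of Athanasiadis \cite{Ath} and Yoshinaga's use of Ehrhart reciprocity \cite{Y}.

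The question behind \cite{A} is Terao's conjecture that freeness depends only on the lattice. It fails over $\mathbb F_{121}$ by \cite{Ts}, and it holds for at most $18$ complex lines by \cite{AS}. We do not settle it in characteristic zero.

In \S2 we collect the results we use. In \S3 we prove Theorem \ref{IF} and treat $\Shi^k_{+I}$. In \S4 we prove Theorem \ref{dual} and treat the cores. In \S5 we finish the proof of Theorem \ref{main}.

\section{Preliminaries}

Our general reference is \cite{OT}. Recall that inductively free arrangements are divisionally free \cite[Theorem 4.4]{A}.

\begin{theorem}[{\cite[Theorem 1.9]{A}}]\label{crit}
Let $X_0\supset\dots\supset X_{d-1}$ be a flag of flats of a $d$-dimensional affine arrangement $\A$, with $\dim X_i=d-i$. Put $a_i=|\A^{X_i}|$ and $a_d=0$. If $\chi(\A;t)=\prod_{i=1}^d(t-a_{i-1}+a_i)$, then the cone over $\A$ is divisionally free.
\end{theorem}

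From now on we call an affine arrangement divisionally free whenever its cone is.

\begin{theorem}[\cite{ABCHT}, \cite{AT}]\label{exps}
Let $I$ have $c_j$ roots of height $j$, and put $c_0=\ell$. Then $c_0\ge c_1\ge\cdots$, and $j$ occurs $c_j-c_{j+1}$ times in $\exp(I)$. Moreover
\[
\chi(\A_I;t)=\prod_{e\in\exp(I)}(t-e),\qquad
\chi(\Shi^k_{\pm I};t)=\prod_{e\in\exp(I)}(t-kh\mp e).
\]
\end{theorem}

\begin{theorem}\label{roots}
{\rm(1)} (\cite{Shi}) For each ideal $I$ there is $v\in V$ with $0<\alpha(v)<1$ for $\alpha\in I$ and $\alpha(v)>1$ for $\alpha\in\Phi^+\setminus I$.

{\rm(2)} (\cite{So}) Every antichain of $\Phi^+$ is a partial base.
\end{theorem}

We also use the standard fact that if $\alpha<\beta$ in $\Phi^+$, then $\beta$ is reached from $\alpha$ by adding simple roots one at a time, each partial sum being a root.

\begin{lemma}\label{face}
Let $I$ be an ideal and $J$ a set of minimal elements of $\Phi^+\setminus I$. There is $v\in V$ with $0<\alpha(v)<1$ on $I$, with $\alpha(v)=1$ on $J$, and with $\alpha(v)>1$ on the other positive roots.
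\end{lemma}

\begin{proof}
The conditions on the roots outside $J$ define a convex set. Apply Theorem \ref{roots}(1) to the ideals $I\cup K$ for $K\subset J$. It shows that the image of this set under $v\mapsto(\beta(v)-1)_{\beta\in J}$ meets every open orthant. The image is convex, so it contains $0$.
\end{proof}

\begin{lemma}\label{incl}
Let $\mathcal J\subset\A$ be independent hyperplanes with intersection $X$. If
\[
\sum_{\mathcal K\subset\mathcal J}(-1)^{|\mathcal J\setminus\mathcal K|}\chi(\A\setminus\mathcal K;t)
\]
is not zero, then it equals $\chi(\A^X;t)$.
\end{lemma}

\begin{proof}
By Whitney's formula the sum equals $\sum(-1)^{|\mathcal B\setminus\mathcal J|}t^{\dim\bigcap\mathcal B}$, taken over all $\mathcal B\supset\mathcal J$ with nonempty intersection. This vanishes if a member of $\A\setminus\mathcal J$ contains $X$. Otherwise it is Whitney's formula for $\A^X$.
\end{proof}

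\section{Restrictions along antichains}

Fix $k\ge1$ and write $\C=\C^{k-1}$. For a partial base $J$ and $c\in\mathbb R$, put
\[
X^c_J:=\{x\in V\mid\beta(x)=c\text{ for all }\beta\in J\}.
\]
Let $\W_J$ be the restriction of the Weyl arrangement to $X^0_J$. The \textbf{core} of $J$ is $\C_J:=\C^{X^k_J}$.

A \textbf{position} is a point $v\in V$ on which no root vanishes. It defines the positive system $\{\alpha\mid\alpha(v)>0\}$, to which heights and ideals will refer. Put
\[
J(v):=\{\alpha\mid\alpha(v)=1\},\qquad U(v):=\{\alpha\mid\alpha(v)\ge1\}.
\]
The set $J(v)$ is an antichain, hence a partial base. For $J\subset J(v)$ define, with $\alpha$ running over all of $\Phi$,
\begin{align*}
\W(v,J)&:=\{\{\alpha=0\}\mid|\alpha(v)|\le1\}^{X^0_J},\\
\Sh^+(v,J)&:=\bigl(\C\cup\{\{\alpha=k\}\mid\alpha(v)\le1\}\bigr)^{X^k_J},\\
\Sh^-(v,J)&:=\bigl(\C\cup\{\{\alpha=k\}\mid\alpha(v)\ge1\}\bigr)^{X^k_J}.
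\end{align*}
We omit $J$ from the notation when $J=J(v)$. For $v$ as in Theorem \ref{roots}(1), the three arrangements are $\A_I$, $-\Shi^k_{+I}$ and $\Shi^k_{-I}$.

\begin{prop}\label{chi}
Put $I^+=\{\alpha\mid0<\alpha(v)\le1\}$ and $I^-=\{\alpha\mid0<\alpha(v)<1\}\cup J$. Let $E^\pm$ be obtained from $\exp(I^\pm)$ by deleting the heights of the roots in $J$. Then
\[
\chi(\W(v,J);t)=\prod_{e\in E^+}(t-e),\qquad
\chi(\Sh^\pm(v,J);t)=\prod_{e\in E^\pm}(t-kh\mp e).
\]
If $\beta\in J(v)\setminus J$, then each of these polynomials for $J\cup\{\beta\}$ divides the one for $J$.
\end{prop}

\begin{proof}
The roots in $J$ are maximal in the ideal $I^\pm$. Deleting those of height $j$ leaves an ideal, so by Theorem \ref{exps} there are at most $c_j-c_{j+1}$ of them. Hence $E^\pm$ is defined. The same theorem shows that deleting $K\subset J$ from $I^\pm$ lowers one exponent $\hgt\beta$ by one for each $\beta\in K$.

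Before restriction, the three arrangements are $\A_{I^+}$, $-\Shi^k_{+I^+}$ and $\Shi^k_{-(I^-\setminus J)}$. Apply Lemma \ref{incl} to the hyperplanes indexed by $J$. In all three cases, deleting the hyperplane of $\beta$ adds $1$ to the linear factor that belongs to $\beta$ and leaves the other factors unchanged. The alternating sum is therefore the product of the factors that belong to no root of $J$. Passing from $J$ to $J\cup\{\beta\}$ removes one element from $E^\pm$.
\end{proof}

Next we show that these arrangements depend on $v$ only through a chamber of $X^1_J$. Call a root $\alpha\notin J$ \textbf{$J$-simple} if $J\cup\{\alpha\}$ is a partial base.

A hyperplane of $\W_J$ corresponds to a parabolic subsystem of rank $|J|+1$ containing $J$. Exactly two simple systems of that subsystem contain $J$, one for each side of the hyperplane. So the $J$-simple roots come in pairs $\{\alpha,\alpha'\}$, one pair for each hyperplane of $\W_J$. Both simple systems generate the same lattice, whence
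\begin{equation}\label{pair}
-\alpha'=\alpha+\sum_{\beta\in J}m_\beta\beta\qquad(m_\beta\in\mathbb Z_{\ge0}).
\end{equation}
In particular $\alpha+\alpha'\le0$ on $X^1_J$, and distinct $J$-simple roots give distinct hyperplanes $\{\alpha=1\}$ of $X^1_J$.

\begin{lemma}\label{simple}
Let $J\subset J(v)$.

{\rm(1)} $\Sh^+(v,J)$ consists of $\C_J$ and the hyperplanes $\{\alpha=k\}$ with $\alpha$ $J$-simple and $\alpha(v)\le1$. The same holds for $\Sh^-(v,J)$ with $\alpha(v)\ge1$.

{\rm(2)} The hyperplane of a pair $\{\alpha,\alpha'\}$ lies in $\W(v,J)$ if and only if $\alpha(v)\le1$ and $\alpha'(v)\le1$.
\end{lemma}

\begin{proof}
(1) Let $\alpha$ lie outside the span of $J$ and not be $J$-simple. By Theorem \ref{roots}(2), the subspace $X^1_J\cap\{\alpha=1\}$ contains no position. So some root $\gamma$ vanishes on it. This root does not vanish on $X^1_J$, where the roots in the span of $J$ equal their nonzero heights. Multiplying by $k$, we see that $\{\alpha=k\}$ and $\{\gamma=0\}\in\C$ cut the same hyperplane on $X^k_J$.

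(2) Use the simple system $J\cup\{\alpha\}$. If $\alpha(v)>1$, every positive root of the subsystem outside the span of $J$ has value greater than $1$, so the hyperplane is absent. The same applies to $\alpha'$. Suppose that both values are at most $1$. By \eqref{pair} there is a chain of roots from $\alpha$ to $-\alpha'$ that adds an element of $J$ at each step. Its values start at most at $1$, rise in steps of $1$, and end at least at $-1$. One of them lies in $[-1,1]$.
\end{proof}

\begin{define}
For a position $v$ with $J=J(v)$, let $M(v)$ be the set of $J$-simple roots $\gamma$ with $\gamma(v)>1$. Let $v'$ be a position with $J(v')=J\cup\{\alpha\}$ and $\alpha\notin J$. We call $v'$ a \textbf{floor successor} of $v$ if $M(v)$ is the set of $J$-simple $\gamma$ with $\gamma(v')\ge1$. We call it a \textbf{ceiling successor} if $M(v)$ is the set of $J$-simple $\gamma$ with $\gamma(v')>1$.
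\end{define}

Thus $M(v)$ specifies a chamber of the hyperplanes $\{\gamma=1\}$ in $X^1_J$, with $\gamma$ $J$-simple. A generic point of any facet of this chamber is a successor of one of the two kinds.

\begin{lemma}\label{step}
{\rm(1)} If $M(v)\neq\emptyset$, then $v$ has a floor successor. If $\W(v)\ne\emptyset$, then $v$ has a ceiling successor.

{\rm(2)} For a floor successor $v'$, the arrangement $\Sh^-(v')$ is the restriction of $\Sh^-(v)$ to one of its hyperplanes, and $\chi(\Sh^-(v');t)$ divides $\chi(\Sh^-(v);t)$. For a ceiling successor the same holds for $\Sh^+$ and for $\W$.
\end{lemma}

\begin{proof}
(1) Let $x_J\in X^1_J$ be half the sum of the positive coroots of the subsystem generated by $J$. Then $\gamma(x_J)\le0$ for all $J$-simple $\gamma$. We may take $v$ generic in its chamber. Put $v_r=x_J+r(v-x_J)$.

As $r$ decreases from $1$ to $0$, values below $1$ stay below $1$, and each root of $M(v)$ crosses $1$. The first crossing is a floor successor. As $r$ increases from $1$, the roots of $M(v)$ increase. If $\W(v)\neq\emptyset$, some pair has both values below $1$ at $v$, and one of the two tends to $+\infty$. The first crossing is then a ceiling successor.

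(2) By Lemma \ref{simple}, $\Sh^-(v)=\Sh^-(v',J)$ for a floor successor. Likewise $\Sh^+(v)=\Sh^+(v',J)$ and $\W(v)=\W(v',J)$ for a ceiling successor. Apply Proposition \ref{chi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IF}]
By Lemma \ref{face} applied to $I\setminus J$, we have $\A_I^X=\W(v)$ for a position $v$ with $J(v)=J$. The roots of its characteristic polynomial are given by Proposition \ref{chi}. We show that every $\W(v)$ is inductively free, by induction on the dimension and then on the cardinality.

If $\W(v)\ne\emptyset$, take a ceiling successor $v'$, and let $v''\in X^1_J$ be a generic point just across that facet. By Lemma \ref{simple}(2), $\W(v'')$ is $\W(v)$ with one hyperplane deleted. The restriction to that hyperplane is $\W(v')$. Both are inductively free by induction, and the required divisibility is Lemma \ref{step}(2).

Finally, every flat of the Weyl arrangement is some $X^0_J$, and $\W_J=\W(v)$ for generic $v\in X^1_J$ near $x_J$.
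\end{proof}

\begin{prop}\label{plus}
$\Sh^+(v)$ is divisionally free for every position $v$.
\end{prop}

\begin{proof}
All inductions here are on the dimension, and there is nothing to prove in dimension at most one.

First we show that $\Sh^-(u)$ is divisionally free if $\W(u)=\emptyset$. In this case $M(u)\ne\emptyset$, so $u$ has a floor successor $u'$. By Proposition \ref{chi}, $\chi(\Sh^-(u);t)$ is a power of $t-kh$. Hence so is its divisor $\chi(\Sh^-(u');t)$. Thus $\W(u')=\emptyset$, and induction applies.

Now consider $v$, with $J=J(v)$. If $\W(v)\ne\emptyset$, pass to a ceiling successor. Otherwise exactly one root of each pair lies in $M(v)$. Take a generic $u\in X^1_J$ near $x_J-r(v-x_J)$ with $r$ large. Then $M(u)$ consists of the other root of each pair. By Lemma \ref{simple}, $\Sh^+(v)=\Sh^-(u)$ and $\W(u)=\emptyset$.
\end{proof}

\section{Cores}

By Lemma \ref{step}, repeated floor successors lead from $\Shi^k_{-I}$ to a position $v$ with $M(v)=\emptyset$. There $\Sh^-(v)$ is the core $\C_{J(v)}$.

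\begin{proof}[Proof of Theorem \ref{dual}]
Let $P\supset Q$ be the coweight and coroot lattices, and put $f=[P:Q]$. Let $\alpha_1,\dots,\alpha_\ell$ be simple roots and let $-\alpha_0$ be the highest root. Write $\sum_in_i\alpha_i=0$ with $n_0=1$, so that $\sum_in_i=h$. Put $L=J\cup K$.

For a large prime $q$, let $\Omega$ be the set of $x\in P/qQ$ such that, modulo $q$,
\begin{itemize}
\item $\beta(x)\equiv\kappa+1$ for $\beta\in J$, and $\beta(x)\equiv\kappa$ for $\beta\in K$;
\item $\alpha(x)\notin\{-\kappa,\dots,\kappa\}$ for each root $\alpha$ outside the span of $L$.
\end{itemize}
The finite field method \cite{Ath} gives $|\Omega|=f\chi(\C^\kappa(J,K);q)$.

Fix a very small $\xi\in V$ on which no root vanishes and the roots of $L$ are positive. For $x\in\Omega$, the point $x+\xi$ lies in an open alcove of the hyperplanes $\{\alpha=jq\}$, $j\in\mathbb Z$. Modulo $qQ$ these alcoves are indexed by $w\in W$. The walls of the alcove $w$ are given by affine functions $a_0,\dots,a_\ell$ with linear parts $w\alpha_i$ and with $\sum n_ia_i=q$. Put $y_i=a_i(x)\in\mathbb Z_{\ge0}$. If $w\alpha_i$ is outside the span of $L$, then $y_i\ge\kappa+1$.

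We claim that each $\beta\in L$ is one of the $w\alpha_i$. Let $a=\beta+jq$ be the function with $a(x)\in\{\kappa,\kappa+1\}$. It is positive at $x+\xi$, so $a=\sum m_ia_i$ with $m_i\in\mathbb Z_{\ge0}$. Suppose that $m_i>0$ for some $w\alpha_i$ outside the span of $L$. Then $y_j=0$ for every other $j$ with $m_j>0$. Those $w\alpha_j$ lie in the span, and hence so does $w\alpha_i$, a contradiction. So every $w\alpha_i$ that occurs is in the span of $L$. It is a positive root with respect to $L$, because $y_i\le\kappa+1$, $q$ is large and $a_i(x+\xi)>0$. Since $\beta$ is simple with respect to $L$, the claim follows.

Any $\ell$ of the $w\alpha_i$ are independent, and $d\ge1$. So those not in $L$ are outside its span. Thus $x$ gives a pair $(w,y)$ with
\begin{gather*}
L\subset\{w\alpha_0,\dots,w\alpha_\ell\},\qquad\textstyle\sum n_iy_i=q,\\
y_i=\kappa+1\text{ on }J,\qquad y_i=\kappa\text{ on }K,\qquad y_i\ge\kappa+1\text{ otherwise}.
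\end{gather*}
Conversely, such a pair defines a point $x$ for which $x+\xi$ is in the alcove $w$. For $\alpha$ outside the span of $L$, take $a=\alpha+jq$ with $0<a<q$ on the alcove. Both $a$ and $q-a$ involve some $a_i$ with $w\alpha_i\notin L$. So both are at least $\kappa+1$ at $x$, and $x\in\Omega$.

For each such $w$, let $R_w$ be the set of the $d+1$ indices with $w\alpha_i\notin L$. Let $n_w(J)$, $n_w(K)$ and $n_w(R)$ be the sums of the $n_i$ over the three groups of indices. Let $N_w(m)$ be the quasi-polynomial that counts the positive integer solutions of $\sum_{i\in R_w}n_iz_i=m$. Put
\[
F_J(m)=\sum_wN_w(m-n_w(J)),\qquad F_K(m)=\sum_wN_w(m-n_w(K)).
\]
We have shown that $f\chi(\C^\kappa(J,K);q)=F_J(q-\kappa h)$. Exchanging $J$ and $K$ and taking $\kappa=0$ gives $f\chi(\C^0(K,J);q)=F_K(q)$.

Ehrhart reciprocity says that $N_w(-m)=(-1)^dN_w(m+n_w(R))$. Since $n_w(J)+n_w(K)+n_w(R)=h$, it follows that $F_J(h-m)=(-1)^dF_K(m)$. The period of $F_K$ divides the least common multiple of the $n_i$. By Dirichlet's theorem, $F_K(m)=f\chi(\C^0(K,J);m)$ for every integer $m$ prime to all the $n_i$. Each prime factor of an $n_i$ divides $h$, so we may take $m=(\kappa+1)h-q$.
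\end{proof}

Let $s(J,K)$ be the number of hyperplanes of $\C^0(K,J)$. These are cut out by the Weyl arrangement on the subspace where the roots of $J$ are $0$ and those of $K$ are $1$. In particular $s(J,\emptyset)=|\W_J|$.

\begin{lemma}\label{chain}
Let $d=\ell-|J|\ge1$. Let $\emptyset=K_0\subset\dots\subset K_{d-1}$ be sets with $|K_i|=i$ such that $J\sqcup K_{d-1}$ is a partial base. Put $s_i=s(J,K_i)$ and $s_d=0$. If the numbers $s_{i-1}-s_i$, for $1\le i\le d$, are the exponents of $\W_J$, then $\C_J$ is divisionally free for all $k$.
\end{lemma}

\begin{proof}
The arrangements $\C^{k-1}(J,K_i)$ are the restrictions of $\C_J$ along a flag. By Theorem \ref{dual}, they have $(d-i)kh-s_i$ hyperplanes. The same theorem gives $\chi(\C_J;t)=\prod(t-kh+e)$, where $e$ runs over the exponents of $\W_J$. Apply Theorem \ref{crit}.
\end{proof}

\begin{prop}\label{cores}
The core $\C_J$ is divisionally free, unless possibly $\Phi=E_8$ and $J$ has type $A_2$ or $A_4$.
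\end{prop}

\begin{proof}
Put $d=\ell-|J|$. We may replace $J$ by its image under an automorphism of $\Phi$.

\textbf{The case $d\le2$.} Only $d=2$ needs proof. For any $K_1$, the arrangement $\C^0(K_1,J)$ is a deconing of $\W_J$. So $s_0-s_1=1$, and Lemma \ref{chain} applies.

\textbf{The case $J=\emptyset$, and the case $|J|=1$ with $\Phi$ simply laced.} Start at a position near $0$ and take ceiling successors. This gives partial bases $K_1\subset\dots\subset K_{\ell-1}$ such that $\chi(\W_{K_{i+1}};t)$ divides $\chi(\W_{K_i};t)$. Two applications of Theorem \ref{dual} give
\[
\chi(\C^\kappa(J,K);t)=\chi(\C^0(J,K);t-\kappa h).
\]
For $J=\emptyset$ we have $\C^0(J,K_i)=\W_{K_i}$, so the $K_i$ give a divisional flag. In the second case all roots are conjugate, so we may take $J=K_{\ell-1}\setminus K_{\ell-2}$. Then $\C^0(J,K_i)$ is a deconing of $\W_{K_i}$ for $i\le\ell-2$, and we conclude in the same way.

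\textbf{Type $A$.} Here $\W_J$ is the braid arrangement in $x_1,\dots,x_{d+1}$. Let $K_i$ impose $x_a-x_{a+1}=1$ for $a\le i$. Then $s_i=\binom{d+1}2-\binom{i+1}2$, and the differences are $1,\dots,d$.

\textbf{Types $B$, $C$, $D$.} The subspace $X^0_J$ is obtained by setting some coordinates to zero and identifying the others in $d$ blocks, with values $x_1,\dots,x_d$. The arrangement $\W_J$ consists of all $x_a\pm x_b=0$ and some of the $x_a=0$. Call $a$ \emph{bare} if $x_a=0$ is absent. If there are $z$ bare indices, the exponents are $1,3,\dots,2d-3$ and $2d-1-z$. We may order the blocks as we please.

Let $K_i$ impose $x_a-x_{a+1}=1$ for $i$ values of $a$. This splits the indices into $d-i$ runs. Two runs of lengths $n$ and $n'$ contribute $2(n+n'-1)$ hyperplanes. One run of length $n$ contributes $2n-1$, less the number of its bare ends. Hence
\[
s_i=d^2-i^2-b_i,
\]
where $b_i$ is the number of bare indices that are ends of runs. With $b_d=0$ this also holds for $i=d$.

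If $z=0$, any choice works. If $z=1$, put the bare index first. If $z\ge2$, arrange the indices in $p=\lceil z/2\rceil$ runs, each with two bare ends, except that for odd $z$ the first run is a single bare index. Use the first $d-p$ steps to form these runs. The differences so far are $1,3,\dots,2(d-p)-1$. Then join the runs from left to right. At step $d-p+1$ the number $b_i$ drops by $2$ if $z$ is even and by $1$ if $z$ is odd, so the difference is $2d-1-z$. At each later step it drops by $2$, which gives $2(d-p)+1,\dots,2d-3$.

\textbf{Exceptional types.} Table \ref{tab} covers every remaining conjugacy class of $J$. Simple roots are numbered as in Bourbaki. The classes and the exponents of $\W_J$ are those of \cite[Appendix C]{OT}. The set $K_i$ consists of the first $i$ entries in the column ``order''. In each row the differences of the $s_i$ are the exponents.
\end{proof}

\begin{table}[p]
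\centering\small
\begin{tabular}{llllll}
$\Phi$&type&$J$&exponents of $\W_J$&order&$s_0,\dots,s_{d-1}$\\\hline
$F_4$&$A_1$&2&1,5,7&1,3&13,12,7\\
&$\tilde A_1$&4&1,5,7&1,3&13,12,7\\\hline
$E_6$&$2A_1$&16&1,4,5,7&3,5,2&17,16,12,7\\
&$A_2$&34&1,4,5,5&2,6,1&15,14,10,5\\
&$3A_1$&125&1,4,5&3,6&10,9,5\\
&$A_2+A_1$&135&1,4,5&2,6&10,9,5\\
&$A_3$&345&1,3,4&1,6&8,7,3\\\hline
$E_7$&$2A_1$&16&1,5,7,9,11&5,7,3,2&33,32,27,20,11\\
&$A_2$&34&1,5,7,8,9&2,7,1,6&30,29,24,17,9\\
&$(3A_1)''$&257&1,5,7,11&1,6,3&24,23,18,11\\
&$(3A_1)'$&126&1,5,7,9&5,7,3&22,21,16,9\\
&$A_2+A_1$&136&1,5,7,8&2,7,5&21,20,15,7\\
&$A_3$&345&1,5,5,7&2,7,1&18,17,12,7\\
&$4A_1$&1257&1,5,7&3,6&13,12,7\\
&$A_2+2A_1$&1236&1,5,7&5,7&13,12,7\\
&$2A_2$&1356&1,5,7&2,7&13,12,7\\
&$(A_3+A_1)''$&2457&1,5,7&1,3&13,12,7\\
&$(A_3+A_1)'$&1456&1,5,5&2,7&11,10,5\\
&$A_4$&3456&1,4,5&1,7&10,9,5\\
&$D_4$&2345&1,3,5&1,7&9,8,5\\\hline
$E_8$&$2A_1$&68&1,7,11,13,17,19&5,7,2,1,3&68,67,60,49,36,19\\
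&$3A_1$&257&1,7,11,13,17&6,8,3,1&49,48,41,30,17\\
&$A_2+A_1$&346&1,7,11,13,14&1,2,8,7&46,45,38,27,14\\
&$A_3$&345&1,7,9,11,13&2,8,1,7&41,40,33,24,13\\
&$4A_1$&1257&1,7,11,13&6,8,3&32,31,24,13\\
&$A_2+2A_1$&1357&1,7,11,13&6,8,2&32,31,24,13\\
&$2A_2$&1367&1,7,11,11&5,8,2&30,29,22,11\\
&$A_3+A_1$&1567&1,7,9,11&3,8,2&28,27,20,11\\
&$D_4$&2345&1,5,7,11&1,8,7&24,23,18,11\\
&$A_2+3A_1$&12357&1,7,11&6,8&19,18,11\\
&$2A_2+A_1$&12356&1,7,11&7,8&19,18,11\\
&$A_3+2A_1$&12567&1,7,9&3,8&17,16,9\\
&$A_3+A_2$&24578&1,7,9&1,3&17,16,9\\
&$A_4+A_1$&13458&1,7,8&2,7&16,15,8\\
&$A_5$&34567&1,5,7&1,8&13,12,7\\
&$D_4+A_1$&23457&1,5,7&1,8&13,12,7\\
&$D_5$&23456&1,5,7&1,8&13,12,7
\end{tabular}
\caption{Chains for Lemma \ref{chain}.}\label{tab}
\end{table}

\begin{rem}
The entries $s_i$ are obtained as follows. Write each positive root as $\sum m_j\alpha_j$. Discard the coordinates in $J$, and replace those in $K_i$ by their sum. Then $s_i$ is the number of resulting vectors, up to proportionality, that are nonzero in some coordinate outside $J\cup K_i$.

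The $14$ positive roots of $E_8$ with $m_4=0$ form $A_2+A_1+A_4$. For each other value of $m_4$, the roots are all combinations of the following entries.
\begin{center}\footnotesize
\begin{tabular}{llll}
$m_4$&$m_1m_3$&$m_2$&$m_5m_6m_7m_8$\\\hline
1&00, 01, 11&0, 1&0000, 1000, 1100, 1110, 1111\\
2&01, 11, 12&1&1000, 1100, 1110, 1111, 2100, 2110, 2111, 2210, 2211, 2221\\
3&12&1, 2&2100, 2110, 2111, 2210, 2211, 2221, 3210, 3211, 3221, 3321\\
4&12, 13, 23&2&3210, 3211, 3221, 3321, 4321\\
5&13, 23, 24&2, 3&4321\\
6&24&3&4321, 5321, 5421, 5431, 5432
\end{tabular}
\end{center}
The roots of $E_7$ are those with $m_8=0$, and the roots of $E_6$ are those with $m_7=m_8=0$. For example, take $J=1257$ and $K_2=\{6,8\}$ in $E_8$. The vectors are $(m_6+m_8,m_3,m_4)$. The values $m_4=0,\dots,6$ contribute $1,6,6,4,4,2,1$ new classes, so $s_2=24$.
\end{rem}

\section{Type $E_8$ and the proof of Theorem \ref{main}}

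Until the final proof, let $\Phi=E_8$. Call a position $u$ \textbf{terminal} if $M(u)=\emptyset$ and $J(u)$ has type $A_2$ or $A_4$. Call $v$ \textbf{preterminal} if $M(v)\ne\emptyset$ and all its floor successors are terminal. The second property depends only on $J(v)$ and $M(v)$.

For a position $u$ and $\beta\in J(u)$, let $u^\beta$ be obtained by moving $u$ slightly, so that $\beta$ exceeds $1$ while the other roots of $J(u)$ still equal $1$. Then $u$ is a floor successor of $u^\beta$. If $u$ is a floor successor of $v$ with new root $\beta$, then $M(v)=M(u^\beta)$.

\begin{prop}\label{avoid}
{\rm(1)} If $u$ is terminal, then $u^\beta$ is preterminal for at most one $\beta\in J(u)$.

{\rm(2)} If $v$ is preterminal, then $U(v)$ has a minimal element outside $J(v)$.
\end{prop}

We begin with three observations.

First, the only proper inclusion between simply laced root systems of equal rank at most four is $4A_1\subset D_4$. So if $J'$ has type $A_1$, $A_3$ or $A_1+A_2$, the $J'$-simple roots are the roots outside its span that have nonpositive inner product with every root of $J'$.

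Second, let $J=J(u)$ and $J'=J\setminus\{\beta\}$. Suppose that at some $z\in X^1_J$ exactly two $J'$-simple roots equal $1$, namely $\beta$ and some $\gamma\in M(u^\beta)$. Suppose also that the others lie on the same side of $1$ as at $u$. Perturbing $z$ within $X^1_{J'}$ so that $\gamma=1<\beta$ gives a floor successor of $u^\beta$ with new root $\gamma$. We then say that $z$ \textbf{exhibits} $\gamma$.

Third, in each case below a finite set of linear forms, called weights, is given. No two are proportional and none vanishes at $u$. Call a weight positive or negative according to its sign at $u$. These signs define an open cone $\Gamma$. Call a wall of $\Gamma$ positive or negative according to the weight that vanishes on it. By Farkas' lemma, $\Gamma$ has no positive wall if and only if each positive weight can be written as
\begin{equation}\label{farkas}
\mu=-\sum c_\nu\nu\qquad(c_\nu\ge0,\ \nu\text{ negative}).
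\end{equation}
Let $w_J$ be the longest element of the Weyl group of $J$. The automorphism $-w_J$ reverses the Dynkin diagram of $J$ and the signs of all weights.

\begin{proof}[Proof of Proposition \ref{avoid} when the terminal position has type $A_2$]
Let $u$ be terminal with $J(u)=\{\beta_1,\beta_2\}$. Write $\beta_a=f_a-f_{a+1}$ with $f_1+f_2+f_3=0$. The roots are the $f_a-f_b$, the roots of $E_6$, and the $\pm(f_a-\mu)$, where $\mu$ runs over the $27$ weights of a minuscule representation of $E_6$. At $u$ we have $f=(1,0,-1)$. Since $M(u)=\emptyset$, the roots of $E_6$ have absolute value less than $1$ at $u$, and $|\mu(u)|<2$. Listing the $\{\beta_1\}$-simple roots gives
\[
M(u^{\beta_2})=\{\beta_2\}\cup\{\mu-f_3\mid\mu(u)>0\}\cup\{f_2-\mu\mid\mu(u)<-1\}.
\]

We claim that if $u^{\beta_2}$ is preterminal, then $\Gamma$ has no positive wall. Suppose first that no weight is less than $-1$ at $u$. A generic point near $0$ on a positive wall $\{\mu=0\}$ would exhibit $\mu-f_3$. This would give a successor of type $2A_1$, which is not terminal.

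Suppose instead that $\mu_0(u)<-1$. Every weight that differs from $\mu_0$ by a root is then negative. A positive weight $\mu$ therefore has inner product $-2/3$ with $\mu_0$. It lies in five triples of weights with sum zero. Choose one, $\mu+\nu+\nu'=0$, that does not contain $\mu_0$. Then $\nu$ and $\nu'$ have inner product $1/3$ with $\mu_0$. So they differ from $\mu_0$ by roots and are negative. Thus \eqref{farkas} holds, and the claim is proved.

By symmetry, if $u^{\beta_1}$ is preterminal, then $\Gamma$ has no negative wall. Since $\Gamma$ has a wall, (1) follows.

For (2), let $J(v)=\{\beta_1\}$ and $M(v)=M(u^{\beta_2})$. Write $\beta_2(v)=1+r$ with $r>0$, so that $f_3(v)=-1-2r/3$. For a negative weight $\nu$ we have $\nu-f_3\notin M(v)$, that is, $\nu(v)<-2r/3$. All weights have the same length, so $\sum c_\nu\ge1$ in \eqref{farkas}. Hence $\mu(v)>2r/3$ for each positive $\mu$, and $(\mu-f_3)(v)>\beta_2(v)$.

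Let $\alpha\in M(v)$ have the least value at $v$. It follows that $\alpha$ is not of the form $\mu-f_3$, so $\langle\alpha,\beta_1\rangle=-1$. If $\alpha$ were not minimal in $U(v)$, then $\alpha=\gamma+\delta$ with $\gamma\in U(v)$ and $\delta$ a positive root. Here $\gamma\notin M(v)$, so $\langle\gamma,\beta_1\rangle\ge1$. Also $\delta\ne-\beta_1$, so $\langle\delta,\beta_1\rangle\ge-1$. This contradicts $\langle\alpha,\beta_1\rangle=-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{avoid} when the terminal position has type $A_4$]
Let $u$ be terminal with $J(u)=\{\beta_1,\dots,\beta_4\}$, where $\beta_a=f_a-f_{a+1}$. Use forms $f_1,\dots,f_5$ and $e_1,\dots,e_5$ with $\sum f_a=\sum e_i=0$, and let $E$ denote any $e_i+e_j$ with $i\ne j$. The roots are
\[
f_a-f_b,\qquad e_i-e_j,\qquad\pm(f_a+E),\qquad\pm(f_a+f_b-e_i)
\]
with $a\ne b$. The weights are the $e_i$ and the $E$. Their squared lengths are $4/5$ and $6/5$.

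At $u$ we have $f=(2,1,0,-1,-2)$ and $|e_i-e_j|<1$. The latter inequalities imply $|e_i|<4/5$ and $|E|<6/5$. Listing the roots that are simple for $J(u)\setminus\{\beta_a\}$ gives
\begin{align*}
M(u^{\beta_1})={}&\{\beta_1\}\cup\{f_1+E\mid E>-1\},\\
M(u^{\beta_2})={}&\{\beta_2\}\cup\{f_1+f_2-e_i\}\cup\{f_2+E\mid E>0\}\\
&\cup\{e_i-f_3-f_4\mid e_i>0\}\cup\{-f_3-E\mid E<-1\}.
\end{align*}
The inequalities are evaluated at $u$. At any point of $X^1_{J(u)}$ with all $|e_i-e_j|<1$, they are the only conditions under which one of these simple roots changes side.

Suppose that some weight is less than $-1$, say $e_4+e_5<-1$. Then $e_i+e_j<0$ for $i\le3<j$. Also
\begin{equation}\label{e1}
e_1=-(e_2+e_4)-(e_3+e_5),
\end{equation}
and likewise for $e_2$ and $e_3$. So $e_1,e_2,e_3$ are positive, $e_4,e_5$ are negative, and $\Gamma$ has no positive wall. No other weight is less than $-1$. No weight exceeds $1$, because $e_1+e_2<2+e_4+e_5<1$.

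\textbf{Proof of (1).} If no weight is less than $-1$, the point $e=(\frac13,\frac13,\frac13,-\frac12,-\frac12)$ exhibits $f_1+e_4+e_5$ for $u^{\beta_1}$. The successor has type $A_3+A_1$. Hence:
\begin{itemize}
\item[(a)] if $u^{\beta_1}$ is preterminal, then some weight is less than $-1$.
\end{itemize}
If $E(u)<-1$, scale $e$ down until $E=-1$. This exhibits $-f_3-E$ for $u^{\beta_2}$. If no weight is less than $-1$, a generic point near $0$ on a positive wall exhibits some $f_2+E$ or $e_i-f_3-f_4$. These successors have type $A_3+A_1$ or $2A_2$. Hence:
\begin{itemize}
\item[(b)] if $u^{\beta_2}$ is preterminal, then no weight is less than $-1$ and $\Gamma$ has no positive wall.
\end{itemize}
The same statements with all signs reversed hold for $\beta_4$ and $\beta_3$.

If some weight is less than $-1$, then $\Gamma$ has a negative wall and no weight exceeds $1$. So only $u^{\beta_1}$ can be preterminal. The case of a weight greater than $1$ is symmetric. In the remaining case only $u^{\beta_2}$ and $u^{\beta_3}$ can be preterminal, and not both, since $\Gamma$ has a wall.

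\textbf{Proof of (2).} By symmetry we may assume that $J(v)=J(u)\setminus\{\beta_a\}$ and $M(v)=M(u^{\beta_a})$ with $a\in\{1,2\}$. From now on all forms are evaluated at $v$, while positive and negative weights still refer to $u$. We have $|e_i-e_j|<1$, and $\beta_a=1+r$ with $r>0$. We show that $\beta_a$ is minimal in $U(v)$.

Otherwise $\beta_a$ is a sum of two positive roots, one of value at least $1$. For each summand $\gamma$, the interval $[\gamma-r,\gamma]$ then contains $0$ or $1$. The decomposition $(f_a-f_c)+(f_c-f_{a+1})$ has a negative summand. So one summand is $f_a+E$, or $f_a+f_c-e_i$ with $c\notin\{a,a+1\}$. We exclude both.

Let $a=1$. Then $f_1=2+\frac45r$ and $f_c=3-c-\frac15r$ for $c\ge2$. By (a) we may assume that $E_0=e_4+e_5$ has $f_1+E_0\notin M(v)$, that is, $E_0<-1-\frac45r$. Hence $e_i+e_j<-\frac45r$ for $i\le3<j$. By \eqref{e1}, $e_i>\frac85r$ for $i\le3$, and so $r<\frac12$.

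For $\gamma=f_1+E$ the interval is $2+[E-\frac15r,E+\frac45r]$. It lies in $(0,1)$ if $E=E_0$. It lies above $1$ otherwise, since then $E>-\frac45$. For $\gamma=f_1+f_c-e_i$ the interval is $5-c-[e_i-\frac35r,e_i+\frac25r]$. The bracket lies in $(0,1)$ for $i\le3$. It lies in $(-1,0)$ for $i\ge4$, since $e_i>e_1-1$. So the interval contains no integer.

Let $a=2$. Then $f_c=3-c+\frac35r$ for $c\le2$, and $f_c=3-c-\frac25r$ for $c\ge3$. By (b) and the list for $M(u^{\beta_2})$, we have $E-\frac25r>-1$ for all $E$. We also have $E<-\frac35r$ for negative $E$, and $e_i<-\frac45r$ for negative $e_i$. Comparing lengths gives $\sum c_\nu\ge\sqrt{2/3}$ in \eqref{farkas}. So every positive weight exceeds $\frac25r$.

For $\gamma=f_2+E$ the interval is $1+[E-\frac25r,E+\frac35r]$. The bracket avoids $0$ and lies above $-1$. For $\gamma=f_1+f_2-e_i$ the interval lies above $1$. For $\gamma=f_2+f_c-e_i$ with $c=4,5$ it is $4-c-[e_i-\frac15r,e_i+\frac45r]$. This bracket avoids $0$. It also lies above $-1$, because some $e_j$ is positive and $e_i>e_j-1>\frac25r-1$. In no case does the interval contain $0$ or $1$.
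\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{IF} covers $\A_I$, and Proposition \ref{plus} covers $\Shi^k_{+I}$. If $\Phi\ne E_8$, the statement for $\Shi^k_{-I}$ follows from Lemma \ref{step} and Proposition \ref{cores}.

Let $\Phi=E_8$. We show, by induction on the dimension, that $\Sh^-(v)$ is divisionally free whenever $v$ is neither terminal nor preterminal. This includes all $v$ with $J(v)=\emptyset$, and hence all $\Shi^k_{-I}$.

If $M(v)=\emptyset$, apply Proposition \ref{cores}. Otherwise $v$ has a floor successor $v'$ that is not terminal, say with new root $\alpha$. If $v'$ is not preterminal, we are done by induction and Lemma \ref{step}.

Suppose that $v'$ is preterminal. By Proposition \ref{avoid}(2), $U(v')$ has a minimal element $\beta\notin J(v')$. Lemma \ref{face} gives a position $u$ with
\[
U(u)=U(v'),\qquad J(u)=J(v')\cup\{\beta\}.
\]
This is a floor successor of $v'$, so it is terminal. The position $u^\beta$ is preterminal, because $M(u^\beta)=M(v')$. By Proposition \ref{avoid}(1), $u^\alpha$ is not preterminal. It is not terminal either, because $\alpha\in M(u^\alpha)$. Finally $U(u^\alpha)=U(v')$ and $J(u^\alpha)=J(v)\cup\{\beta\}$, so $u^\alpha$ is a floor successor of $v$. Induction and Lemma \ref{step} complete the proof.
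\end{proof}

\end{document}
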